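\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title[Vanishing Euler characteristic and the Gorenstein locus]{The Gorenstein locus of varieties with vanishing holomorphic Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of general type and of maximal Albanese dimension with $\chi(X,\omega_X)=0$, whose Albanese variety has $r$ simple factors. We show that the Stein factorization of its Albanese morphism has a non-Gorenstein locus of codimension at most $r$, and that equality characterizes the quotients of products of double covers considered by Chen and Jiang. This proves a corrected form of their conjecture for every $r$, and classifies the case of isolated singularities in all dimensions. Without a condition on singularities, the classification contains that of $4$-critical graphs.
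\end{abstract}

\maketitle

\section{Introduction}

This paper concerns smooth projective varieties $X$ of general type and of maximal Albanese dimension for which the inequality $\chi(X,\omega_X)\ge 0$ of Green and Lazarsfeld \cite{GL} is an equality.

Koll\'ar expected that there would be none \cite[18.12.1]{K}. Ein and Lazarsfeld \cite{EL} found one by resolving the quotient of a product of three bielliptic curves by the diagonal involution. Chen, Debarre and Jiang \cite{CDJ} proved that, up to \'etale covers, there are no others in dimension three.

The construction applies to any odd number $r\ge3$ of ramified double covers $F_j\to K_j$, with $F_j$ normal and $K_j$ a simple abelian variety. It produces
\begin{equation}\label{special}
(F_1\times\cdots\times F_r)/\langle\sigma\rangle\longrightarrow K_1\times\cdots\times K_r,
\end{equation}
where $\sigma$ is the diagonal involution. Extending the terminology of \cite{CJ}, we call $X$ \emph{quasi-special} if its Albanese morphism becomes birational to a cover \eqref{special} after base change by an isogeny.

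Chen and Jiang call $X$ \emph{primitive} if the general fiber of every non-trivial fibration of $X$ has $\chi>0$. They conjectured that primitive varieties are quasi-special \cite[Conjecture 5.6]{CJ}, and proved this when the Albanese variety $A_X$ has three simple factors. With four factors the conjecture is already false: Debarre, Jiang and Lahoz \cite{DJL} constructed primitive $(\Z/p)^2$-covers of products of $p+1$ elliptic curves. They also described the primitive varieties that are minimal among covers of general type of $A_X$. We determine, for any number of factors, what distinguishes the quasi-special varieties from all the others.

Let $X\to Y\to A_X$ be the Stein factorization of the Albanese morphism. The normal variety $Y$ depends only on the birational class of $X$. Write $c(Y)$ for the codimension of the locus where $\omega_Y$ is not invertible, with $c(Y)=\infty$ if that locus is empty.

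\begin{theo}\label{main}
Let $X$ be a smooth projective variety of general type and of maximal Albanese dimension with $\chi(X,\omega_X)=0$. Let $r$ be the number of simple factors of $A_X$. Then
$$c(Y)\le r,$$
and equality holds if and only if $X$ is quasi-special. In that case $r$ is odd and the Albanese morphism is surjective of degree $2^{r-1}$.
\end{theo}

Most of the work lies in the case of equality. We do not assume that $X$ is primitive or that $Y\to A_X$ is Galois, and the branch divisor may be arbitrarily singular. The theorem shows that the conjecture of Chen and Jiang becomes true when the fibers are required to be Gorenstein.

\begin{coro}\label{fibers}
A primitive variety of $\chi=0$ is quasi-special if and only if there is an isogeny $A_X\to K_1\times\cdots\times K_r$, with all $K_j$ simple, such that the general fiber of each morphism $Y\to K_j$ is Gorenstein.
\end{coro}

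For isolated singularities we obtain a complete classification.

\begin{coro}\label{isolated}
Let $X$ be as in Theorem \ref{main}, of dimension $n$. Then $Y$ has isolated singularities if and only if $n$ is odd and a base change of $Y$ by an isogeny is $(C_1\times\cdots\times C_n)/\langle\sigma\rangle$, where the $C_j$ are ramified double covers of elliptic curves.
\end{coro}

This applies to rational cohomology tori of general type with rational singularities, which are finite over their Albanese varieties and have $\chi=0$ by \cite{DJL}. Sawin proved in the appendix to that paper, using \cite{PS}, that they are never smooth. We see that in even dimension their singular locus has positive dimension. The classification also gives a case of Koll\'ar's conjecture.

\begin{coro}\label{kollar}
Let $X$ be a projective variety with Gorenstein canonical singularities, for instance a smooth one, such that $K_X$ is nef and big. If its Albanese morphism is generically finite and has only finitely many fibers of positive dimension, then $\chi(X,\omega_X)>0$.
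\end{coro}

Our second theorem explains why some condition on singularities is needed. A connected graph is \emph{$4$-critical} if it is not $3$-colorable but becomes so when any edge is deleted.

\begin{theo}\label{graphs}
To every connected simple graph $\Gamma$ with $r\ge 1$ edges one can attach a smooth projective $r$-fold $X_\Gamma$, of general type and of maximal Albanese dimension, such that $3\chi(X_\Gamma,\omega_{X_\Gamma})$ is the number of proper $3$-colorings of $\Gamma$. It is primitive of $\chi=0$ if and only if $\Gamma$ is $4$-critical.
\end{theo}

\begin{rema}
For $r=3$, the main theorem of \cite{CJ} says that equality always holds in Theorem \ref{main}. We neither use nor reprove that result. We have not been able to remove the finiteness assumption from Corollary \ref{kollar}, so we do not decide whether a smooth minimal variety of general type and of maximal Albanese dimension can have $\chi=0$.
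\end{rema}

After the preliminaries of Section 2, we use the decomposition theorem of \cite{CJ} in Section 3 to sort canonical forms by their ramification. Section 4 proves the inequality $c(Y)\le r$. Section 5 contains the examples of Theorem \ref{graphs}. In Section 6 we treat the case of equality and deduce the corollaries.

\section{Notation and Preliminaries}

We work over $\C$. For an abelian variety $K$, the number of its simple factors, counted with multiplicity, is $\ell(K)$. A superscript $0$ denotes the identity component of a group.

A \emph{cover} is a finite surjective morphism $f\colon Y\to A$ from a normal projective variety to an abelian variety. We say that $Y$ is of general type if a desingularization $X$ is, and we put $\chi(Y)=\chi(X,\omega_X)$. The sheaf $\omega_Y$ consists of the rational forms of top degree that are regular in codimension one.

Points need not be closed. The closure of a point $y$ is $\bar y$, and $\codim y$ is the codimension of $\bar y$. We call $y$ \emph{quasi-Gorenstein} if $\omega_Y$ is invertible at $y$. Ramification divisors are always prime divisors.

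\begin{defi}
The \emph{type} of a component of the branch divisor of $f$, or of a ramification divisor above it, is the identity component of its stabilizer in $A$. Let $\cH$ be the finite set of all types, and $\cH(y)$ the set of types of the ramification divisors through $y$. For $J\subset\cH$, put
$$S(J)=\Big(\bigcap_{H\in J}H\Big)^0,\qquad S(\emptyset)=A,\qquad S(y)=S(\cH(y)).$$
\end{defi}

If $y'\in\bar y$, then $S(y')\subset S(y)$.

\begin{lemm}\label{flow}
Let $K\subset A$ be an abelian subvariety. Let $U\subset Y$ be the complement of the ramification divisors whose type does not contain $K$.
\begin{itemize}
\item[(1)] The constant vector fields tangent to $K$ lift to regular vector fields on $U$.
\item[(2)] The reduced fibers of $U\to A/K$ are \'etale over cosets of $K$.
\item[(3)] If $Y$ is of general type, then $S(\cH)=0$.
\end{itemize}
\end{lemm}

\begin{proof}
Since $Y$ is normal, (1) can be checked in codimension one. There $f$ has the local form $z=t^e$, and the vector fields are tangent to $z=0$ when $e>1$.

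The lifted vector fields commute. Their flows identify $f|_U$, locally analytically, with the product of a finite morphism to an open subset of $A/K$ and the identity of an open subset of $K$. This gives (2).

For (3), take $K=S(\cH)$. Then $U=Y$, and a projective variety of general type has no non-zero vector field.
\end{proof}

These flows preserve every irreducible component of a closed subset that they preserve. This applies to inverse images of $K$-invariant subvarieties, and then to intersections of their components.

Let $L=\C(Y)$, let $\widetilde L$ be its Galois closure over $\C(A)$, and let $G$ be the Galois group. It acts faithfully and transitively on the set $\Omega$ of sheets of $f$. For $H\in\cH$, let $M_H$ be the normal subgroup of $G$ generated by all inertia groups of the branch components of type $H$.

\medskip\noindent{\bf Convention.} We assume that the $M_H$ generate $G$.

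\medskip
Indeed, the fixed field of the subgroup they generate defines an isogeny onto $A$, and we may replace $Y$ by a connected component of the base change. This affects neither $c(Y)$, nor $\ell(A)$, nor the properties of being of general type and of having $\chi=0$. After that, every base change by an isogeny is connected. It has the same $G$, $\Omega$ and $M_H$, the types being replaced by the corresponding abelian subvarieties.

\section{Decomposing $f_*\omega_Y$ by ramification}

Let $f\colon Y\to A$ be a cover and $N$ a normal subgroup of $G$. The central idempotent $e_N=|N|^{-1}\sum_{\gamma\in N}\gamma$ preserves $L$. On $L$ it is the normalized trace onto the subfield $L\cap\widetilde L^N$. Let $Y_N$ be the normalization of $A$ in this subfield, and $g_N\colon Y\to Y_N$ the induced morphism. We have $e_Ne_{N'}=e_{NN'}$.

If $x$ is a closed point and $h$ is regular near $g_N^{-1}(g_N(x))$, then
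\begin{equation}\label{average}
(e_Nh)(x)=\sum_{g_N(x')=g_N(x)}\frac{m_{x'}}{\deg g_N}\,h(x'),
\end{equation}
where $m_{x'}>0$ is the local degree of $g_N$ at $x'$.

An invariant volume form on $A$ identifies $L$ with the space of rational top forms on $Y$. In this way $e_N$ acts on $f_*\omega_Y$, as the normalized trace to $Y_N$ followed by pull-back. Write $e_H=e_{M_H}$. For $J\subset\cH$, set
$$\pi_J=\prod_{H\in J}(1-e_H)\prod_{H\notin J}e_H .$$
These are orthogonal projectors on $f_*\omega_Y$ with sum $1$.

We use the following result of Chen and Jiang \cite[Theorem 1.2]{CJ}. If $\phi\colon X\to A$ is generically finite onto its image, with $X$ smooth and projective, then
\begin{equation}\label{CJ}
\phi_*\omega_X\simeq\bigoplus_i p_i^*\cF_i\otimes P_i .
\end{equation}
Here the $p_i\colon A\to A_i$ are quotients, the $\cF_i$ are non-zero M-regular sheaves, and the $P_i$ are torsion line bundles. A summand has positive Euler characteristic if $p_i$ is finite, and zero Euler characteristic otherwise. So $\chi(X,\omega_X)=0$ means that every $p_i$ has a kernel of positive dimension.

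The next statement translates this into Galois theory. It is also close to the theorem of Kr\"amer and Weissauer \cite{KW} on perverse sheaves of Euler characteristic zero.

\begin{prop}\label{covering}
If $\chi(Y)=0$ and $S(J)=0$, then $\pi_J=0$ on $L$.
\end{prop}

\begin{proof}
The assertion depends only on the action of $G$ on $\Omega$, so we may base change by an isogeny. Let $X\to Y$ be a desingularization and $\phi\colon X\to A$ the composition. We may assume that the $P_i$ in \eqref{CJ} are trivial, and that the $i$-th summand is pulled back from $A/K_i$, where $K_i\ne0$ is an abelian subvariety.

Let $X\to Z_i\to A/K_i$ be the Stein factorization, and put $W_i=Z_i\times_{A/K_i}A$. Then $\C(W_i)\subset L$. Restrict the projection $\phi_*\omega_X\to p_i^*\cF_i$ to a general coset $T$ of $K_i$. The target becomes a trivial bundle. The source becomes $\bigoplus_F\phi_*\omega_F$, where $F$ runs over the components of $\phi^{-1}(T)$. By Serre duality and Grauert--Riemenschneider vanishing,
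$$\Hom(\phi_*\omega_F,\cO_T)\simeq H^{\dim F}(F,\omega_F)^\vee .$$
This space is one-dimensional and spanned by the trace. Hence, at the generic point of $A$, the projection vanishes on $\ker\Tr_{L/\C(W_i)}$.

It follows that these kernels have zero intersection. They are the orthogonals of the subspaces $\C(W_i)$ for the trace form of $L/\C(A)$. Therefore $L=\sum_i\C(W_i)$.

The branch divisor of $W_i\to A$ is $K_i$-invariant. So $e_H$ is the identity on $\C(W_i)$ whenever $H\not\supset K_i$. If $S(J)=0$, then for every $i$ the set $J$ contains such an $H$, and $\pi_J$ kills $\C(W_i)$.
\end{proof}

By a \emph{form near $y$} we mean a section of $f_*\omega_Y$ over an affine neighborhood of $f(y)$. Such forms generate the stalk of $\omega_Y$ at $y$. At a quasi-Gorenstein point a form is a section of a line bundle, so it either vanishes or is a generator.

\begin{lemm}\label{evaluate}
Let $y$ be a quasi-Gorenstein point and $\eta$ a form near $y$.
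\begin{itemize}
\item[(1)] If $y$ lies on a ramification divisor of $g_N$, then $e_N\eta$ vanishes at $y$. This is the case if $M_H\subset N$ for some $H\in\cH(y)$.
\item[(2)] The form $\pi_J\eta$ vanishes at $y$ unless $J\supset\cH(y)$.
\item[(3)] If $\chi(Y)=0$, then $S(y)\neq0$.
\end{itemize}
\end{lemm}

\begin{proof}
A form pulled back from $Y_N$ vanishes along the ramification divisors of $g_N$. If $M_H\subset N$, then $Y_N\to A$ is unramified over the branch components of type $H$. So the ramification divisors of $f$ of type $H$ are ramification divisors of $g_N$. This proves (1), and (2) follows.

For (3), take $\eta$ to be a generator at $y$. Then some $\pi_J\eta$ is a generator too. By (2) and Proposition \ref{covering}, we get $0\ne S(J)\subset S(y)$.
\end{proof}

\section{Bounding the codimension}

In this section $f\colon Y\to A$ is a cover of general type and $r=\ell(A)$. In view of Lemma \ref{evaluate}, we look for points of small codimension with $S(y)=0$.

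\begin{defi}
Let $\mu$ be the minimum of $\codim y+\ell(S(y))$ over all points of $Y$. A point is \emph{extremal} if it attains this minimum. Its \emph{level} is then $\ell(S(y))$.
\end{defi}

The generic point shows that $\mu\le r$.

\begin{lemm}\label{invariant}
If $y$ is extremal, then $f(\bar y)$ is invariant under $S(y)$.
\end{lemm}

\begin{proof}
Intersect all the ramification divisors through $y$, and let $y^\circ$ be the generic point of a component containing $y$. Then $S(y^\circ)=S(y)$, so $y^\circ=y$ by minimality. Near $y$, the flows of Lemma \ref{flow} for $K=S(y)$ preserve these divisors, hence also $\bar y$.
\end{proof}

Ramification divisors need not be $\mathbb{Q}$-Cartier, so it is not formal that one of them meets $\bar y$ in codimension one. We use Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2} in the following form: the support of an effective Cartier divisor on a normal variety, if connected, is connected in codimension one.

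\begin{lemm}\label{specialize}
Let $y$ be extremal, and let $K\subset S(y)$ be a non-zero abelian subvariety. There is an extremal point $y'\in\bar y$, of level one less than that of $y$, such that $K\not\subset S(y')$.
\end{lemm}

\begin{proof}
Let $P$ be the union of the ramification divisors whose type does not contain $K$. We have $y\notin P$. It suffices to find a component of $\bar y\cap P$ of codimension one in $\bar y$. Its generic point $y'$ satisfies $K\not\subset S(y')\subsetneq S(y)$, and the definition of $\mu$ gives the rest.

Suppose that there is no such component. Put $k=\dim K$ and let $p\colon Y\to A/K$ be the projection. Its fibers have pure dimension $k$. Take a general closed point $x\in\bar y$, and let $\Phi$ be the reduced fiber of $p$ through $x$. By Lemma \ref{invariant}, some component $O$ of $\Phi$ through $x$ lies in $\bar y$. Then $x\notin P$, and $O\cap P$ is empty or has codimension at least two in $O$. By Lemma \ref{flow}, $\Phi$ is smooth off $P$. Thus $O$ meets the other components of $\Phi$ only inside $P$.

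Choose a smooth connected curve $C$ and a morphism $\gamma\colon C\to Y$ whose image contains $x=\gamma(0)$ and a general point of $Y$. Let $V$ be the normalization of the component of $Y\times_{A/K}C$ that contains the graph of $\gamma$. The general fiber of $p$ is normal. So, for general $t$, the fiber $V_t$ is the component through $\gamma(t)$ of a fiber of $p$.

In particular $V\to C$ has connected fibers, and $V_0$ is connected in codimension one. Its image in $\Phi$ is a union of components which is connected in codimension one and contains $x$. This image must be $O$.

For general $t$ the variety $V_t$ is of general type. It is therefore ramified along a divisor over its coset of $K$. By Lemma \ref{flow}, this divisor maps into $P$. The inverse image of $P$ in $V$ is proper over $C$, so its fiber over $0$ is non-empty of dimension at least $k-1$. This contradicts the bound on $O\cap P$.
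\end{proof}

\begin{prop}\label{bound}
If $\chi(Y)=0$, then $c(Y)\le\mu\le r$.
\end{prop}

\begin{proof}
Repeated use of Lemma \ref{specialize} gives an extremal point of level $0$. It has codimension $\mu$, and it is not quasi-Gorenstein by Lemma \ref{evaluate}(3).
\end{proof}

When the Albanese morphism is not surjective, the inequality is strict.

\begin{coro}\label{nonsurjective}
In the situation of Theorem \ref{main}, if the Albanese morphism $a$ is not surjective, then $c(Y)<\min(r,\dim X)$.
\end{coro}

\begin{proof}
Let $K$ be the identity component of the stabilizer of $a(X)$. Then $\ell(K)<r$. Since $a(X)$ generates $A_X$, it is not a coset of $K$, so $\dim K<\dim X$.

Every summand in the decomposition \eqref{CJ} of $a_*\omega_X$ has support $a(X)$. Hence $0\ne(\ker p_i)^0\subset K$ for all $i$. The restriction of $a_*\omega_X$ to a general coset of $K$ in $a(X)$ therefore has Euler characteristic $0$.

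It follows that a component $Y'$ of a general non-empty fiber of $Y\to A_X/K$ is a cover of $K$ of general type with $\chi(Y')=0$. By adjunction $c(Y)\le c(Y')$, and Proposition \ref{bound} gives $c(Y')\le\ell(K)$.
\end{proof}

\section{Primitive varieties of $\chi=0$ attached to graphs}

As in \cite{EL} and \cite{DJL}, our examples are quotients of products of cyclic covers of elliptic curves. Here the group is read off from a graph.

\begin{proof}[Proof of Theorem \ref{graphs}]
Orient $\Gamma$ and let $\cE$ be its set of edges. Let $T\subset\F_3^{\cE}$ be the space of coboundaries of $\F_3$-valued functions on the vertices.

Choose pairwise non-isogenous elliptic curves $E_e$, for $e\in\cE$, and cyclic triple covers $C_e\to E_e$ branched at two points. The direct image of $\omega_{C_e}$ is the sum of eigensheaves $L_{e,0}\oplus L_{e,1}\oplus L_{e,2}$. The first is trivial and the other two have degree one.

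View $T$ as a group of characters of $(\Z/3)^{\cE}$, and let $T^\perp$ be its annihilator. Let $X_\Gamma$ be a desingularization of $(\prod_eC_e)/T^\perp$, with its morphism $\phi$ to $A=\prod_eE_e$. Quotient singularities are rational, so
$$\phi_*\omega_{X_\Gamma}=\bigoplus_{t\in T}\ \mathop{\boxtimes}_{e\in\cE}L_{e,t_e}.$$
Thus $\chi(X_\Gamma,\omega_{X_\Gamma})$ is the number of $t\in T$ with no zero coordinate. This is one third of the number of proper $3$-colorings.

No coordinate vanishes identically on $T$. Hence the $P\in\mathrm{Pic}^0(A)$ with $H^0(A,\phi_*\omega_{X_\Gamma}\otimes P)\ne0$ form a union of abelian subvarieties that generates $\mathrm{Pic}^0(A)$. By a theorem of Chen and Hacon, recalled in \cite[\S2.1]{CDJ}, this implies that $X_\Gamma$ is of general type.

By \cite[Lemma 5.3]{CJ}, a fibration whose general fiber has $\chi=0$ factors birationally through one with the same property that is induced by a quotient of $A$. So primitivity can be tested on quotients of $A$.

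The abelian subvarieties of $A$ are the subproducts $K=\prod_{e\in\cE'}E_e$. A component of a general fiber of $X_\Gamma\to A/K$ is given, birationally, by the same construction applied to the projection of $T$ to $\F_3^{\cE'}$. This projection is the space of coboundaries of the subgraph with edge set $\cE'$. The fiber therefore has $\chi>0$ exactly when that subgraph is $3$-colorable.
\end{proof}

\begin{rema}
A graph fails to be $3$-colorable exactly when it contains a $4$-critical subgraph, and $3$-colorability is NP-complete \cite{GJS}. So unless $\mathrm{NP}=\mathrm{coNP}$, no structure theorem can certify in polynomial time, for all such $\Gamma$, that $X_\Gamma$ is primitive of $\chi=0$.
\end{rema}

\section{The case of equality}

Until the proof of Theorem \ref{main}, we fix a cover $f\colon Y\to A$ of general type such that
$$\chi(Y)=0\qquad\text{and}\qquad c(Y)=r=\ell(A).$$
Then $r\ge2$ because $Y$ is normal, and $\mu=r$ by Proposition \ref{bound}. In particular:
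\begin{itemize}
\item the generic point is extremal, and an extremal point of level $k$ has codimension $r-k$;
\item every point of codimension at most $r-1$ is quasi-Gorenstein;
\item $\ell(H)=r-1$ for every $H\in\cH$, as one sees at the generic point of a ramification divisor.
\end{itemize}
For a simple abelian subvariety $K\subset A$, put $N_K=\prod_{H\not\supset K}M_H$.

\begin{lemm}\label{levelone}
Let $y$ be extremal of level $1$. Put $K=S(y)$, $N=N_K$ and $g=g_N$.
\begin{itemize}
\item[(1)] For a general closed point $x\in\bar y$, we have $g^{-1}(g(x))=\{x\}$.
\item[(2)] There are a form $\zeta=e_N\zeta$ near $y$ and an open neighborhood $W$ of $g(y)$ such that $\zeta$ generates $\omega_Y$ on $g^{-1}(W)$. In particular no ramification divisor of $g$ meets $g^{-1}(W)$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\eta$ be a form near $y$. If $\pi_J\eta$ does not vanish at $y$, then $0\ne S(J)\subset K$, so $S(J)=K$. Every member of $J$ then contains $K$, and $e_N\pi_J=\pi_J$. Hence $\eta-e_N\eta$ vanishes at $y$ for every $\eta$.

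Taking $\eta$ to be a generator, we get a generator $\zeta=e_N\eta$ at $y$, defined over an affine open subset $U\subset A$. Now take $h\in\cO(f^{-1}(U))$ and apply the same fact to $h\zeta$. We find that $h-e_Nh$ vanishes on $\bar y\cap f^{-1}(U)$. Since these functions separate points, \eqref{average} gives (1).

Consequently $y$ is the only point over $g(y)$. As $g$ is finite, (2) follows, the last assertion by Lemma \ref{evaluate}(1).
\end{proof}

\begin{lemm}\label{mates}
Let $y$ be extremal, let $K\subset S(y)$ be simple, and put $g=g_{N_K}$.
\begin{itemize}
\item[(1)] Assume that no ramification divisor of $g$ contains $y$. Then $\cH(x)\supset\cH(y)$ for every point $x\in g^{-1}(g(\bar y))$.
\item[(2)] Let $D$ be a ramification divisor of $f$ whose type does not contain $K$. There are a point $y'$ with $g(y')=g(y)$ and a point $y''\in\overline{y'}\cap D$ with $\codim y''\le\codim y+1$.
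\end{itemize}
\end{lemm}

\begin{proof}
Put $Z=Y_{N_K}$. If $D'$ is a ramification divisor of $f$ through $y$, the assumption in (1) shows that $g(D')$ is ramified over $A$. It contains $g(x)$. By going-down, a divisor of $Y$ above $g(D')$ passes through $x$. This proves (1).

The branch divisor of $Z\to A$ is $K$-invariant. Let $Z\to T$ be the fibration in the Stein factorization of $Z\to A/K$. By Lemma \ref{flow}, its reduced fibers are the orbits of the lifted flows. By Lemma \ref{invariant}, $g(\bar y)$ is a union of such fibers.

The divisor $f(D)$ is not $K$-invariant, so $g(D)$ maps onto $T$. It thus meets every fiber in dimension at least $\dim K-1$. Hence $g(D)\cap g(\bar y)$ has a component of codimension at most one in $g(\bar y)$. Take $y''\in D$ over its generic point, and obtain $y'$ by going-down.
\end{proof}

\begin{lemm}\label{reach}
For every $J\subset\cH$, there is an extremal point $y$ with $S(y)=S(J)$.
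\end{lemm}

\begin{proof}
For $J=\emptyset$, take the generic point. By induction, we are given an extremal point $y$ and a type $H\not\supset S(y)$. We need an extremal point $y''$ with $S(y'')=Q$, where $Q=(S(y)\cap H)^0$. Note that $\ell(Q)=\ell(S(y))-1$.

If $Q\ne0$, Lemma \ref{specialize} gives an extremal point $w\in\bar y$ with $\ell(S(w))=\ell(Q)$ and $S(w)\ne Q$. Then $S(w)\not\subset H$. Repeating this step, we reach an extremal point $y_1\in\bar y$ of level $1$ such that $K=S(y_1)\not\subset H$. If $Q=0$, take $y_1=y$.

By Lemma \ref{levelone}, no ramification divisor of $g_{N_K}$ contains $y_1$, so none contains $y$. Apply Lemma \ref{mates} to a divisor $D$ of type $H$. We obtain a point $y''$ with $\codim y''\le\codim y+1$ and $\cH(y'')\supset\cH(y)\cup\{H\}$. Thus $S(y'')\subset Q$. The definition of $\mu$ forces $y''$ to be extremal, with $S(y'')=Q$.
\end{proof}

\subsection{Covers with exactly $r$ types}
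Since $S(\cH)=0$ and every type has $r-1$ simple factors, we can choose $H_1,\dots,H_r\in\cH$ with finite intersection. The subvarieties
$$K_j=\Big(\bigcap_{i\ne j}H_i\Big)^0$$
are simple, and their sum is $A$. After base change by an isogeny, we may assume that
$$A=K_1\times\cdots\times K_r,\qquad H_j=\prod_{i\ne j}K_i .$$

\begin{prop}\label{product}
Assume that $\cH=\{H_1,\dots,H_r\}$. Then $r$ is odd, and a base change of $f$ by an isogeny is of the form \eqref{special}.
\end{prop}

\begin{proof}
The branch divisor is the union of the inverse images of divisors $B_j\subset K_j$. The fundamental group of its complement is $\prod_j\pi_1(K_j\setminus B_j)$. So the groups $M_j=M_{H_j}=N_{K_j}$ commute with one another. They generate $G$ by our convention.

\medskip\noindent{\bf Step 1.} The group $G$ is abelian.

By Lemma \ref{reach} there is an extremal point $y$ with $S(y)=K_1$. Then $f(\bar y)$ is a component of $K_1\times B_2\times\cdots\times B_r$. Let $x\in\bar y$ be a general closed point. The branch divisor has normal crossings at $f(x)$. So the local monodromy group $I$ at $f(x)$ is abelian and is contained in $M_2\cdots M_r$.

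The points of $Y$ over $f(x)$ correspond to the $I$-orbits in $\Omega$. Those of $Y_{M_1}$ correspond to the $IM_1$-orbits. Lemma \ref{levelone}(1) therefore says that the $I$-orbit $\Omega_x$ corresponding to $x$ is stable under $M_1$.

A transitive abelian permutation group is its own centralizer. Hence $[M_1,M_1]$ acts trivially on $\Omega_x$. As it is normal in $G$, it acts trivially on all of $\Omega$. Thus $M_1$ is abelian, and the same argument applies to each $M_j$. In particular $f$ is Galois with group $G$.

\medskip\noindent{\bf Step 2.} We determine $G$.

Choose a component $B_j'$ of each $B_j$, and a generator $\gamma_j\in M_j$ of its inertia group. Let $\eps_j$ be the eigenvalue of $\gamma_j$ on the conormal direction of the divisors above $B'_j$. It has the same order as $\gamma_j$, so $\eps_j\ne1$. Every character of $G$ occurs in $L$. Proposition \ref{covering}, applied with $J=\cH$, gives:
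\begin{equation}\label{nofull}
\text{no character of $G$ is non-trivial on all of $\gamma_1,\dots,\gamma_r$.}
\end{equation}

Fix $i$. A point of $Y$ over the generic point of $K_i\times\prod_{j\ne i}B'_j$ has codimension $r-1$, so it is quasi-Gorenstein. Some eigenform generates $\omega_Y$ there. Let $\lambda_i$ be its character. For $j\ne i$, this form does not vanish along some divisor above $B_j'$. Together with \eqref{nofull}, this gives
$$\lambda_i(\gamma_j)=\eps_j\quad(j\ne i),\qquad \lambda_i(\gamma_i)=1 .$$

For $i\ne k$, the character $\lambda_i^2\lambda_k^{-1}$ takes the value $\eps_i^{-1}$ on $\gamma_i$, the value $\eps_k^2$ on $\gamma_k$, and the value $\eps_j$ on every other $\gamma_j$. By \eqref{nofull}, $\eps_k=-1$. So all the $\gamma_k$ have order two.

The character $\lambda_1\cdots\lambda_r$ takes the value $(-1)^{r-1}$ on every $\gamma_j$. Hence $r$ is odd.

Products of the characters $\lambda_i\lambda_k$ realize on $(\gamma_1,\dots,\gamma_r)$ every sign pattern with an even number of minus signs. If one pattern with an odd number occurred, then all would, contrary to \eqref{nofull}. So $\gamma_1\cdots\gamma_r=1$, and this is the only relation among these commuting involutions.

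This holds for every choice of the $B'_j$. Changing one of them at a time, we see that $\gamma_j$ does not depend on that choice. Therefore $M_j=\langle\gamma_j\rangle$, and $G$ is the quotient of $(\Z/2)^r$ by the diagonal.

\medskip\noindent{\bf Step 3.} We construct the double covers.

The homomorphism $\pi_1(K_j\setminus B_j)\to G/M_j$ kills the meridians, so it factors through $\pi_1(K_j)/2\pi_1(K_j)$. After base change by multiplication by $2$, the image of $\pi_1(K_j\setminus B_j)$ in $G$ is therefore $M_j$. This defines a ramified double cover $F_j\to K_j$ with $F_j$ normal. The covers $Y$ and $(F_1\times\cdots\times F_r)/\langle\sigma\rangle$ are normal and have the same monodromy, so they are isomorphic.
\end{proof}

\subsection{The general case}
It remains to show that there are no further types. The averaging argument below is a pointwise counterpart of the fact, proved in \cite[Corollary 3.5]{CDJ}, that the cohomological support locus of $\omega_X$ has no complementary components when $\chi=0$.

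\begin{prop}\label{two}
Let $y$ be extremal of level $2$, and put $K=S(y)$. As $H$ runs over the types not containing $K$, the simple abelian variety $(K\cap H)^0$ takes at most two values.
\end{prop}

\begin{proof}
By Lemma \ref{specialize}, there is an extremal point $y_1\in\bar y$ of level $1$. Put $K'=S(y_1)$. The types containing $K'$ but not $K$ all give the value $K'$. We show that $(K\cap H)^0$ is constant on the set of types not containing $K'$.

If it is not, this set is a disjoint union of non-empty subsets $\cH_1$ and $\cH_2$ such that
\begin{equation}\label{finite}
K\cap H\cap H'\ \text{ is finite for all } H\in\cH_1,\ H'\in\cH_2 .
\end{equation}
Put $N_i=\prod_{H\in\cH_i}M_H$ and $e_i=e_{N_i}$. Then $N=N_{K'}$ equals $N_1N_2$, and $e_1e_2=e_N$. Let $g$, $\zeta$ and $W$ be given by Lemma \ref{levelone} at $y_1$. We have $g(y)\in W$.

\medskip\noindent{\bf Step 1.} Let $z\in g(\bar y)\cap W$ be a closed point, and put $\beta=g^{-1}(z)$. By \eqref{average}, the projectors $e_1$, $e_2$ and $e_N$ act on $\C^\beta$ as averaging operators, and $e_N$ averages over all of $\beta$. We claim that
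\begin{equation}\label{relation}
(1-e_1)(1-e_2)=0\quad\text{on }\C^\beta .
\end{equation}

Each $x\in\beta$ is quasi-Gorenstein, and $\cH(x)\supset\cH(y)$ by Lemma \ref{mates}(1). For a form $\eta$ near $x$, the form $(1-e_1)(1-e_2)\eta$ is the sum of the $\pi_J\eta$ over all $J$ meeting both $\cH_1$ and $\cH_2$. If $J\not\supset\cH(y)$, then $\pi_J\eta$ vanishes at $x$ by Lemma \ref{evaluate}. If $J\supset\cH(y)$, then $S(J)=0$ by \eqref{finite}, so $\pi_J\eta=0$.

Now take $\eta=h\zeta$, with $h$ regular. Since $\zeta$ is $N$-invariant and generates $\omega_Y$ along $\beta$, we get \eqref{relation}.

\medskip\noindent{\bf Step 2.} One of $e_1$ and $e_2$ is the identity on $\C^\beta$.

By \eqref{relation}, we have $1=e_1+e_2-e_N$ on $\C^\beta$. If neither $e_i$ is the identity, then neither equals $e_N$. So there are non-zero functions $\psi_1,\psi_2$ on $\beta$ with $e_i\psi_i=\psi_i$ and $e_N\psi_i=0$. Then
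$$e_1(\psi_1\psi_2)=\psi_1\,e_1e_2\psi_2=0,$$
and likewise $e_2(\psi_1\psi_2)=0$. By \eqref{relation}, $\psi_1\psi_2=0$. But the weights in \eqref{average} are positive, so
$$e_1\big(|\psi_1\psi_2|^2\big)=|\psi_1|^2\,e_N\big(|\psi_2|^2\big)\ne0 .$$
This is a contradiction.

\medskip\noindent{\bf Step 3.} We conclude by specialization.

After exchanging the indices if necessary, $e_1$ is the identity on $\C^\beta$ for a Zariski dense set of points $z\in g(\bar y)$. Let $D$ be a ramification divisor whose type lies in $\cH_1$. Take $y'$ and $y''\in\overline{y'}\cap D$ as in Lemma \ref{mates}(2), applied with the simple subvariety $K'$. Since $\codim y''\le r-1$, some form $\eta$ near $y''$ generates $\omega_Y$ at $y''$.

The function $\eta/\zeta$ is regular near $g^{-1}(g(y))$. By \eqref{average}, the form $\eta-e_1\eta$ vanishes at a dense set of closed points of $\overline{y'}$. It therefore vanishes at $y''$. But $e_1\eta$ vanishes at $y''$ by Lemma \ref{evaluate}(1), because $y''\in D$. So $\eta$ vanishes at $y''$, contrary to its choice.
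\end{proof}

\begin{coro}\label{free}
We have $\cH=\{H_1,\dots,H_r\}$.
\end{coro}

\begin{proof}
Suppose that $H$ is another type. If it contained $r-1$ of the $K_j$, it would be one of the $H_j$. So we may assume that it contains neither $K_1$ nor $K_2$. By Lemma \ref{reach}, applied to $J=\{H_3,\dots,H_r\}$, there is an extremal point $y$ with $S(y)=K_1\times K_2$. The types $H_1$, $H_2$ and $H$ cut out three distinct simple subvarieties of $S(y)$. This contradicts Proposition \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{nonsurjective}, we may assume that the Albanese morphism is surjective. Its base changes by isogenies are connected, so the convention of Section 2 amounts to such a base change. Proposition \ref{bound} gives $c(Y)\le r$. If equality holds, then $X$ is quasi-special by Corollary \ref{free} and Proposition \ref{product}.

Conversely, consider a cover \eqref{special}. Locally, $F_j$ is given over $K_j$ by an equation $t_j^2=s_j$. So $\prod_jF_j$ is Gorenstein, and its canonical sheaf is generated by $\theta/(t_1\cdots t_r)$, where $\theta$ is an invariant volume form on $\prod_jK_j$.

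The fixed locus $t_1=\cdots=t_r=0$ of $\sigma$ is non-empty of codimension $r\ge3$. Away from it the quotient is Gorenstein. Along it, a generator of the canonical sheaf of the quotient would pull back to a $\sigma$-invariant generator. There is none, because $\sigma$ multiplies $\theta/(t_1\cdots t_r)$ by $(-1)^r=-1$. Hence $c(Y)=r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fibers}]
The Albanese morphism of a primitive variety is surjective (see \cite[\S5]{CJ}). Suppose that the general fibers of the morphisms $Y\to K_j$ are Gorenstein. By generic flatness, $Y$ is Gorenstein along them. So the non-Gorenstein locus lies over a product of proper closed subsets of the $K_j$. Thus $c(Y)\ge r$, and Theorem \ref{main} applies.

Conversely, if $X$ is quasi-special, take the quotients of $A_X$ by the images of the subproducts $\prod_{i\ne j}K_i$ in \eqref{special}. The general fibers over these quotients miss the image of the fixed locus of $\sigma$, so they are Gorenstein.
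\end{proof}

\begin{proof}[Proof of Corollaries \ref{isolated} and \ref{kollar}]
Suppose that $\chi=0$ and $c(Y)\ge n=\dim X$. By Corollary \ref{nonsurjective}, the Albanese morphism is surjective. Hence $n\le c(Y)\le r\le n$. By Theorem \ref{main}, a base change of $Y$ is of the form \eqref{special}, and the $K_j$ are elliptic curves. Such a quotient has isolated singularities. This proves Corollary \ref{isolated}.

In Corollary \ref{kollar}, the morphism $\nu\colon X\to Y$ is an isomorphism outside finitely many points of $Y$. So $c(Y)\ge n$. Assume that $\chi(X,\omega_X)=0$. Canonical singularities are rational, so the previous paragraph applies to a desingularization of $X$. The singular points of $Y$ are then of type $\frac12(1,\dots,1)$, with $n\ge 3$ odd. Thus $Y$ is terminal and $\mathbb{Q}$-factorial, but not Gorenstein.

We have $K_X\sim_{\mathbb{Q}}\nu^*K_Y+E$, where $E$ is effective and its support is the union of the exceptional divisors. Since $K_X$ is nef, the negativity lemma gives $E=0$. As $Y$ is $\mathbb{Q}$-factorial, $\nu$ is an isomorphism. This is impossible, because $X$ is Gorenstein.
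\end{proof}

\end{document}
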